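\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}

\begin{document}

\title{Semicircles nearly Maximize Convex Hull Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zalgaller asked which arc of length $L$ in $\R^3$ has the convex hull of largest surface area. The expected answer is the semicircle, with area $L^2/\pi$. We do not settle this problem, but we prove that no arc exceeds the expected value by as much as $11.7\%$. We obtain the sharp bound for a class of space arcs containing all plane arcs, and dimension-free estimates for the second intrinsic volume. The proof is based on a sharp inequality comparing the hull of an arc with the cone over the arc and with the spread of its tangents.
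\end{abstract}

\maketitle

\section{Introduction}

Bend a piece of wire of length $L$ and wrap it tightly in paper. How much paper can be needed? If the wire stays in a plane, its convex hull has area at most $L^2/2\pi$, and the best shape is a semicircle \cite{moran}. The paper covers both sides of the half disk, so its area is $L^2/\pi$. A wire bent in space might conceivably need more.

In 1996 Zalgaller \cite{zalgaller} surveyed eight problems of this kind. They ask for the closed curve, or the arc, of given length whose convex hull has the largest volume, surface area, width, or inradius. In each case there was an expected answer, proved only under additional assumptions on the curve. Since then Tilli \cite{tilli} has obtained volume bounds for hulls of arbitrary connected sets, Ghomi \cite{ghomi} has estimated the width and inradius, and Ghomi and Wenk \cite{gw} have solved the inradius problem for closed curves.

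We consider the surface area problem for arcs, where the expected inequality is
\begin{equation}\label{eq:conj}
S(\conv c)\le L^2/\pi .
\end{equation}
Here $S$ denotes surface area, and a flat hull is counted twice. We know of no proof of \eqref{eq:conj} for general arcs. The unconditional bounds that we can extract from earlier work come from averaging a planar inequality over all projections. The planar isoperimetric inequality gives \eqref{eq:conj} with an extra factor $4/3$. The planar rearrangement bound, of the kind used by Pach \cite{pach}, gives the factor $\pi^2/8\approx1.234$. Both deductions are recalled in Remark~\ref{rem:old}.

Our estimates are stated in terms of two quantities. We write $|a\wedge b|$ for the area of the parallelogram spanned by $a,b\in\R^n$. An \emph{arc} is any rectifiable path, not necessarily simple.

\begin{definition}
Let $c\colon[0,L]\to\R^n$ be a unit-speed arc. Its \emph{cone area} and its \emph{mean sine} are
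\begin{align*}
C[c]&:=\frac12\int_0^L\big|(c(s)-c(0))\wedge c'(s)\big|\,ds,\\
m[c]&:=\frac1{L^2}\int_0^L\!\!\int_0^L|c'(s)\wedge c'(t)|\,ds\,dt .
\end{align*}
\end{definition}

Let $V_2$ be the second intrinsic volume. It equals the area for a plane convex set, and $S/2$ for a convex set in $\R^3$. The main result of this paper is the following.

\begin{thm}\label{main}
Every unit-speed arc $c$ of length $L$ in $\R^n$, $n\ge2$, satisfies
\begin{equation}\label{eq:main}
V_2(\conv c)\le\frac12\,C[c]+\frac{L^2}{8}\,m[c]
\le\Big(\frac12+\frac\pi4\,m[c]\Big)\frac{L^2}{2\pi}.
\end{equation}
Both inequalities are equalities for the semicircle. If $m[c]\le2/\pi$, then $V_2(\conv c)\le L^2/2\pi$, with equality if and only if $c$ is a semicircle.
\end{thm}

Every plane arc has $m[c]\le 2/\pi$, so the theorem contains the planar case. For general arcs it gives:

\begin{cor}\label{cor:area}
Every arc $c$ of length $L$ in $\R^3$ satisfies
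\begin{equation}\label{eq:area}
S(\conv c)\le\Big(\frac12+\frac{\pi^2}{16}\Big)\frac{L^2}{\pi}<1.117\,\frac{L^2}{\pi}.
\end{equation}
In every dimension, $V_2(\conv c)\le(\frac12+\frac\pi4)L^2/2\pi<1.286\,L^2/2\pi$.
\end{cor}

This falls short of \eqref{eq:conj}, which remains open for arcs with $m[c]>2/\pi$. It halves the gap left by the better of the two bounds above, and it makes no assumption on the smoothness of the arc or on its position in its hull.

The earlier bounds lose accuracy when they are averaged, because the quantities in them are largest for arcs whose tangents point in all directions. We move half of the estimate onto the cone area, for which the planar isoperimetric constant is valid in every dimension. In Section~\ref{sec:wirt} we bound the cone area, by a Wirtinger inequality for chord lengths, and we bound the mean sine. These two facts are classical. Section~\ref{sec:plane} contains the new ingredient, an inequality for plane polygons. In Section~\ref{sec:proof} we prove the main theorem and apply it to random walks. Section~\ref{sec:extremal} discusses extremal arcs and the limits of the method.

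\section{A Wirtinger inequality for chords}\label{sec:wirt}

The first lemma is Dido's inequality for the cone over an arc. The cone can be unrolled into the plane without changing the length of the arc or the distances to the vertex. Unrolling of this kind is used in \cite{gw}. We only need the distance function.

\begin{lemma}\label{lem:cone}
Let $c$ be a unit-speed arc of length $L$ in $\R^n$, and put $k=\pi/2L$. Then
\[
C[c]\le L^2/2\pi ,
\]
with equality if and only if $|c(s)-c(0)|=k^{-1}\sin ks$ for all $s$.
\end{lemma}

\begin{proof}
The chord length $r(s)=|c(s)-c(0)|$ is $1$-Lipschitz, and $r(0)=0$. Extend $r$ to a $4L$-periodic function which is odd about $0$ and even about $L$. Its Fourier series has the form $\sum_{j\text{ odd}}b_j\sin jks$, so
\begin{equation}\label{eq:wirt}
\int_0^L(r'^2-k^2r^2)\,ds=\frac{Lk^2}2\sum_{j\text{ odd}}(j^2-1)\,b_j^2\ge0 .
\end{equation}
Almost everywhere we have $rr'=\la c-c(0),c'\ra$, and hence
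\begin{equation}\label{eq:amgm}
\big|(c-c(0))\wedge c'\big|=r\sqrt{1-r'^2}\le\frac k2\,r^2+\frac{1-r'^2}{2k}.
\end{equation}
Integrating and using \eqref{eq:wirt} gives $2C[c]\le L/2k=L^2/\pi$.

Equality in \eqref{eq:wirt} means that $r=b_1\sin ks$. Equality in \eqref{eq:amgm} means that $k^2r^2=1-r'^2$, which then says that $b_1=1/k$.
\end{proof}

The second lemma follows from Sidelnikov's inequality \cite{sidelnikov}, whose short proof we include. Put
\[
m_n:=\int_0^\pi\sin^{n-1}\theta\,d\theta\Big/\int_0^\pi\sin^{n-2}\theta\,d\theta .
\]
Thus $m_2=2/\pi$, $m_3=\pi/4$, $m_4=8/3\pi$, and $m_n<1$ for all $n$.

\begin{lemma}\label{lem:sine}
Every unit-speed arc in $\R^n$ has $m[c]\le m_n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the probability distribution of $c'$ on $S^{n-1}$, and let $\sigma$ be the uniform distribution. For each integer $j\ge1$,
\[
\iint\la u,v\ra^{2j}\,d(\mu-\sigma)(u)\,d(\mu-\sigma)(v)
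=\Big|\int u^{\otimes2j}\,d(\mu-\sigma)(u)\Big|^2\ge0 .
\]
Since $\int\la u,v\ra^{2j}\,d\sigma(v)$ does not depend on the unit vector $u$, this says that
\[
\iint\la u,v\ra^{2j}\,d\mu\,d\mu\ge\iint\la u,v\ra^{2j}\,d\sigma\,d\sigma .
\]
Now $\sqrt{1-x^2}=1-\sum_{j\ge1}a_jx^{2j}$ with all $a_j>0$, and the series converges uniformly on $[-1,1]$. For unit vectors, $|u\wedge v|=\sqrt{1-\la u,v\ra^2}$. Therefore
\[
m[c]=\iint|u\wedge v|\,d\mu\,d\mu\le\iint|u\wedge v|\,d\sigma\,d\sigma=m_n .\qedhere
\]
\end{proof}

\section{An inequality for plane polygons}\label{sec:plane}

In this section $a\wedge b$ is the determinant of $a,b\in\R^2$. Our aim is to prove the following.

\begin{thm}\label{thm:plane}
Let $p_0,\dots,p_N$ be any points of $\R^2$, and put $e_j=p_j-p_{j-1}$. Then
\begin{equation}\label{eq:plane}
\area\conv\{p_0,\dots,p_N\}\le
\frac14\sum_{i<j}|e_i\wedge e_j|+\frac14\sum_{j}\big|(p_{j-1}-p_0)\wedge e_j\big| .
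\end{equation}
Equality holds for every convex polygonal arc of total turning at most $\pi$.
\end{thm}

We build the hull one edge at a time. The cost of a single step is given by an elementary estimate for the area of a cap.

\begin{lemma}\label{lem:step}
Let $K\subset\R^2$ be compact and convex, let $p\in K$, and let $e\in\R^2$. Then
\[
\area\conv(K\cup\{p+e\})-\area K
\le\frac12\Big(\max_{x\in K}x\wedge e-\min_{x\in K}x\wedge e\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $p=0$ and $e=(0,\varepsilon)$ with $\varepsilon>0$. Write
\[
K=\{(x,y):a\le x\le b,\ g(x)\le y\le f(x)\},
\]
where $f$ is concave, $g$ is convex, $a\le0\le b$, and $g(0)\le0\le f(0)$. The right side of the inequality is $\varepsilon(b-a)/2$. If $a=b$, both sides vanish.

Otherwise, let $\tau$ be the function on $[a,b]$ which has $\tau(0)=1$, is linear on each side of $0$, and vanishes at those of $a,b$ which are not zero. It is concave and nonnegative, and its integral is $(b-a)/2$. The set
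\[
\{(x,y):a\le x\le b,\ g(x)\le y\le f(x)+\varepsilon\tau(x)\}
\]
is convex, contains $K$ and $e$, and has area $\area K+\varepsilon(b-a)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $K_j=\conv\{p_0,\dots,p_j\}$. Fix $j\ge1$ and put $\phi_i=p_i\wedge e_j$ for $0\le i\le j-1$. The closed tour $\phi_0,\phi_1,\dots,\phi_{j-1},\phi_0$ on the real line travels from its minimum to its maximum and back. Hence
\begin{align}
2\big(\max_i\phi_i-\min_i\phi_i\big)
&\le\sum_{i=1}^{j-1}|\phi_i-\phi_{i-1}|+|\phi_{j-1}-\phi_0|\label{eq:tour}\\
&=\sum_{i<j}|e_i\wedge e_j|+\big|(p_{j-1}-p_0)\wedge e_j\big| .\nonumber
\end{align}
By Lemma~\ref{lem:step}, applied to $K_{j-1}$, $p_{j-1}$ and $e_j$, the difference $\area K_j-\area K_{j-1}$ is at most one quarter of the last expression. Summing over $j$ proves \eqref{eq:plane}.

For a convex arc of total turning at most $\pi$, the numbers $e_i\wedge e_j$ with $i<j$ all have the same sign, allowing zero. The two sums in \eqref{eq:plane} then agree, and the second is twice the area of the hull.
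\end{proof}

\section{Proof of the inequality for arcs}\label{sec:proof}

We use two standard facts about $V_2$, both found in \cite{schneider}. It is continuous in the Hausdorff metric. It also satisfies Kubota's formula: for a compact convex set $K\subset\R^n$,
\begin{equation}\label{eq:kubota}
V_2(K)=(n-1)\int\area(\Pi_EK)\,dE ,
\end{equation}
where $\Pi_E$ is orthogonal projection onto the $2$-plane $E$, and $dE$ is the rotation-invariant probability measure on such planes. For a parallelogram, \eqref{eq:kubota} reads
\begin{equation}\label{eq:wedge}
|a\wedge b|=(n-1)\int|\Pi_Ea\wedge\Pi_Eb|\,dE .
\end{equation}

We restate the main theorem before proving it.

\begin{thm}
Every unit-speed arc $c$ of length $L$ in $\R^n$ satisfies \eqref{eq:main}, with equality throughout for the semicircle. If $m[c]\le2/\pi$, then $V_2(\conv c)\le L^2/2\pi$, with equality only for the semicircle.
\end{thm}

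\begin{proof}
Let $p_j=c(jL/N)$ and $e_j=p_j-p_{j-1}$. Let $c_N$ be the map on $[0,L]$ which interpolates these points linearly. Apply Theorem~\ref{thm:plane} to the points $\Pi_Ep_j$ and integrate over $E$. By \eqref{eq:kubota} and \eqref{eq:wedge},
\begin{align*}
V_2(\conv c_N)
&\le\frac14\sum_{i<j}|e_i\wedge e_j|+\frac14\sum_j\big|(p_{j-1}-p_0)\wedge e_j\big|\\
&=\frac18\iint|c_N'(s)\wedge c_N'(t)|\,ds\,dt
+\frac14\int\big|(c_N(s)-c(0))\wedge c_N'(s)\big|\,ds .
\end{align*}
As $N\to\infty$, the maps $c_N$ converge uniformly to $c$. The derivative $c_N'$ is the average of $c'$ on each interval of the partition, so $|c_N'|\le1$ and $c_N'\to c'$ in $L^1$. Both sides therefore converge, and we obtain the first inequality in \eqref{eq:main}. The second follows from Lemma~\ref{lem:cone}. For the semicircle, $V_2=C=L^2/2\pi$ and $m=2/\pi$, so equality holds throughout.

Now suppose that $m[c]\le2/\pi$. Then \eqref{eq:main} gives $V_2(\conv c)\le L^2/2\pi$, and equality forces $C[c]=L^2/2\pi$. Reversing the arc changes neither its hull nor its mean sine, so the reversed arc has this cone area too. With $k=\pi/2L$, Lemma~\ref{lem:cone} gives
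\[
|c(s)-c(0)|=k^{-1}\sin ks,\qquad |c(s)-c(L)|=k^{-1}\cos ks .
\]
In particular $|c(L)-c(0)|=1/k$. By the converse of Pythagoras' theorem, $c$ lies on the sphere having the segment from $c(0)$ to $c(L)$ as a diameter. This sphere has radius $1/2k$, and the distance along it from $c(0)$ to $c(s)$ is exactly $s$. So $c$ is a shortest path between antipodal points of the sphere, that is, a semicircle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
Combining \eqref{eq:main} with Lemma~\ref{lem:sine}, we get
\begin{equation}\label{eq:alln}
V_2(\conv c)\le\Big(\frac12+\frac\pi4\,m_n\Big)\frac{L^2}{2\pi}
\end{equation}
for every arc in $\R^n$. In $\R^3$ we have $S=2V_2$ and $m_3=\pi/4$, and $\frac12+\frac{\pi^2}{16}=1.1168\ldots$. In general $m_n<1$.
\end{proof}

\begin{remark}\label{rem:old}
Let us compare \eqref{eq:alln} with the two bounds mentioned in the introduction.

If $L_E$ is the length of $\Pi_Ec$, the Cauchy--Schwarz inequality gives $\int L_E^2\,dE\le2L^2/n$. The planar isoperimetric inequality and \eqref{eq:kubota} then bound $V_2(\conv c)$ by $2(n-1)/n$ times $L^2/2\pi$.

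The rearrangement bound says that the hull of a plane polygonal arc has area at most $\frac12\sum_{i<j}|e_i\wedge e_j|$. It follows from \eqref{eq:plane}, since the second sum there is at most the first. Averaging it gives the factor $\pi m_n/2$.

The three factors are as follows.
\[
\begin{array}{l|ccc}
 & n=3 & n=4 & n\to\infty\\ \hline
\text{planar isoperimetric inequality} & 4/3 & 3/2 & 2\\
\text{rearrangement bound} & 1.2337\ldots & 4/3 & 1.5707\ldots\\
\text{inequality \eqref{eq:alln}} & 1.1168\ldots & 7/6 & 1.2853\ldots
\end{array}
\]
\end{remark}

Zalgaller's problem also determines a constant in probability theory. Let $H_N$ be the convex hull of the first $N$ steps of a random walk in $\R^3$, whose increments are independent and identically distributed with mean zero and identity covariance. Khoshnevisan's law of the iterated logarithm \cite{khoshnevisan}, in the form given in \cite[Theorem~2.4]{cssw}, states that almost surely
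\[
\limsup_{N\to\infty}\frac{S(H_N)}{2N\log\log N}=\sup_f S(\conv f).
\]
The supremum is over absolutely continuous $f\colon[0,1]\to\R^3$ with $f(0)=0$ and $\int|f'|^2\le1$. Each such $f$ has length at most $1$, and the unit-speed semicircle of length $1$ is one of them. So Corollary~\ref{cor:area} yields:

\begin{cor}
Almost surely,
\[
0.636<\frac2\pi\le\limsup_{N\to\infty}\frac{S(H_N)}{N\log\log N}\le\frac1\pi+\frac\pi8<0.712 .
\]
\end{cor}

\section{Extremal arcs and the remaining gap}\label{sec:extremal}

Inequality \eqref{eq:conj} cannot be obtained just by estimating the two terms in \eqref{eq:main} more carefully. Consider one turn of the helix $(\cos t,\sin t,t/\sqrt2)$. A rough numerical integration, which plays no part in our proofs, gives $m\approx0.76$ and $C\approx0.92\,L^2/2\pi$. The middle expression in \eqref{eq:main} is then about $1.06\,L^2/2\pi$. We are left with the following.

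\begin{question}
Does \eqref{eq:conj} hold for the arcs in $\R^3$ with $2/\pi<m[c]\le\pi/4$?
\end{question}

We close by recording the shape of a possible counterexample.

\begin{prop}
Among unit-speed arcs of length $L$ in $\R^3$ there is one maximizing $S(\conv c)$. Let $c$ be any maximizer and $K$ its hull. Then either $c$ is a semicircle, or $K$ has interior points and $m[c]>2/\pi$. In the second case, every maximal piece of $c$ in the interior of $K$ is an open line segment, and $c$ fails to be differentiable at each end of such a segment other than $c(0)$ and $c(L)$.
\end{prop}

\begin{proof}
The $1$-Lipschitz maps $c\colon[0,L]\to\R^3$ with $c(0)=0$ form a compact set in the uniform norm, and $S(\conv c)$ is continuous on it. A maximizing map has length $L$, and so unit speed, since otherwise we could dilate and reparametrize it.

If $m[c]\le2/\pi$, then $c$ is a semicircle by Theorem~\ref{main}. If not, then $c$ is not planar by Lemma~\ref{lem:sine}, and $K$ has interior points.

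The extreme points of $K$ lie on $c$ and on $\partial K$. Thus $K$ is unchanged if we delete an initial or final piece of $c$ lying in the interior of $K$. It is also unchanged if we replace any interior piece by its chord. Neither operation can shorten a maximizer. Hence $c(0)$ and $c(L)$ lie on $\partial K$, and every maximal interior piece is a segment.

Let $c(a)\in\partial K$ be an end of such a segment, with $0<a<L$, and let $u$ be an outer normal of $K$ at $c(a)$. The function $\la c,u\ra$ has a maximum at $a$. If $c$ were differentiable at $a$, the segment would be orthogonal to $u$ and would lie in a supporting plane of $K$. This is impossible for a segment through the interior.
\end{proof}

In particular, a maximizer without corners lies entirely on the boundary of its hull. We have not been able to rule out corners.

\end{document}
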